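\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Lorentzian metrics on closed three-manifolds whose geodesic flows are integrable by quadratic integrals, and failure of the topological obstructions to integrability in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the topological obstructions to the integrability of Riemannian geodesic flows fail in indefinite signature. For every closed surface $\Sigma$, we construct a real-analytic Lorentzian metric on $\Sigma\times S^1$ whose geodesic flow is Liouville integrable by the Hamiltonian, an integral linear in momenta and an integral quadratic in momenta. We do the same for every connected sum of copies of $S^2\times S^1$. We also construct a closed, simply connected, rationally hyperbolic pseudo-Riemannian manifold whose geodesic flow is Liouville integrable by integrals of degree at most three.
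\end{abstract}

\section{Introduction}

\subsection{Definitions and the statement of the problem}

Let $g$ be a real-analytic metric of arbitrary signature on a connected manifold $M^n$, and let $H=\frac12\sum g^{ij}p_ip_j$. We call the geodesic flow of $g$ \emph{polynomially integrable} if there are real-analytic functions $F_1=H,F_2,\dots,F_n$ on $T^*M$ which are homogeneous polynomials in momenta, commute with respect to the Poisson bracket, and have linearly independent differentials on an open dense set. By analyticity, it suffices to check the independence at one point.

For Riemannian metrics on closed manifolds, this property severely restricts the topology. Kozlov \cite{Koz} and Kolokoltsov \cite{Kol} proved that it is impossible on surfaces of negative Euler characteristic. In higher dimensions there are two obstructions, and both hold even for real-analytic integrals that are not polynomial.

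\begin{itemize}
\item[(I)] The group $\pi_1(M)$ has an abelian subgroup of finite index, and $b_1(M)\le n$. This is the theorem of Taimanov \cite{Tai}.
\item[(II)] If $M$ is simply connected, then it is \emph{rationally elliptic}, that is, $\sum_k\dim\pi_k(M)\otimes\mathbb Q<\infty$. Paternain \cite{Pat1} proved this under additional assumptions on the integrals. The general case follows from the vanishing of the topological entropy, recently established in \cite{CJ,LLZ}, and from \cite[Chapter 5]{Pat2}.
\end{itemize}

Simply connected closed manifolds that are not rationally elliptic are called \emph{rationally hyperbolic}. The examples of Butler \cite{But} and of Bolsinov and Taimanov \cite{BT} show that (I) fails if the integrals are merely smooth. Their fundamental groups are solvable.

Closed manifolds of indefinite signature were studied by Matveev \cite{Mat} in dimension two. Locally, a Lorentzian surface with a quadratic integral can be of three types, only one of which occurs for Riemannian metrics. He proved that the other two disappear on the torus, unless the integral comes from a linear one. Some linear combination of the Hamiltonian and the integral is then positive definite \cite[Theorem 2 and Lemma 1]{Mat}, and this reduces global questions to the Riemannian theory. It is natural to ask how far this reduction goes.

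\medskip
{\bf Problem.} {\it Do the obstructions {\rm (I)} and {\rm (II)} hold for closed pseudo-Riemannian manifolds whose geodesic flows are polynomially integrable?}
\medskip

The answer is negative for both. Obstruction (I) fails in Lorentzian signature, in dimension three, and with integrals of degree at most two (Theorems \ref{product} and \ref{sums}). This is the smallest possible dimension, since a closed Lorentzian surface is a torus or a Klein bottle. Obstruction (II) fails by Theorem \ref{simply}. To our knowledge, no example violating either obstruction was known in any signature.

\subsection{Metrics on the product of a surface and the circle}

Fix a number $0<a<1$. Let $\theta,\varphi,\tau$ be angular coordinates on $T^3$, with conjugate momenta $p,q,\kappa$. We abbreviate
\[
c=\cos\theta,\quad s=\sin\theta,\quad c'=\cos\varphi,\quad s'=\sin\varphi,\qquad u=cc'-a .
\]
Consider the following functions, which are linear in momenta:
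\begin{align*}
L_0&=p,& L_1&=cp-s\kappa,& L_2&=sp+c\kappa,\\
R_0&=q,& R_1&=c'q+s'\kappa,& R_2&=s'q-c'\kappa .
\end{align*}
From them we form two functions quadratic in momenta,
\begin{equation}\label{AB}
A=L_1R_1-aL_0R_0,\qquad B=L_1^2+R_1^2-a^2(L_0^2+R_0^2)-2aL_2R_2 .
\end{equation}
Zero is a regular value of $u$. The set $P=\{u\le0\}\subset T^2$ is the torus with two open discs removed, one around $(0,0)$ and one around $(\pi,\pi)$.

\medskip
{\bf Model Example 1.} Consider the double of $P$,
\[
\Sigma_0=\{(\theta,\varphi,x)\in T^2\times\R \mid x^2+\cos\theta\cos\varphi=a\}.
\]
It is a closed orientable surface of genus three. On $M_1=\Sigma_0\times S^1$, the functions $\theta,\varphi,\tau$ are local coordinates wherever $x\neq0$. In these coordinates put
\begin{equation}\label{H1}
2H=B-2a^2\kappa^2 .
\end{equation}
We will prove that $H$ extends across $x=0$ to the Hamiltonian of a real-analytic metric of signature $(+,+,-)$ on $M_1$, and that $\kappa$ and $A$ extend to commuting integrals of it.

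\begin{Th}\label{product}
Let $\Sigma$ be any closed connected surface. Then $\Sigma\times S^1$ carries a real-analytic Lorentzian metric whose geodesic flow is polynomially integrable, with $F_2$ linear and $F_3$ quadratic in momenta. Moreover, the geodesics of this metric are complete for all initial data outside a set of measure zero.
\end{Th}

If $\chi(\Sigma)<0$, then $\pi_1(\Sigma\times S^1)$ contains a nonabelian free group, and the first Betti number can be arbitrarily large. By (I), no Riemannian metric on these manifolds is polynomially integrable.

\begin{Rem}\label{origin}
The functions $A$ and $B$ are the classical commuting Hamiltonians of the Schottky--Manakov top \cite{Sch,Man}, written in the real form $\mathfrak{so}(2,2)$. For $\kappa=0$, up to finite covers, their lifts to $\Sigma_0$ are a real form of the integrable system on the cotangent bundle of a del Pezzo surface of degree four \cite{KL,BEHLV}. That system suggested our example. It gives no metric on the surface, since all its quadratic Hamiltonians degenerate somewhere. The new point is that the terms containing $\kappa$ remove the degeneracy and preserve the integrability. Our proofs do not use these results.
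\end{Rem}

\begin{Rem}\label{incomplete}
In Model Example 1, consider the covectors with $\cos\theta=a$, $\varphi=\pi$ and $q=\kappa=0$. The integrals $H$, $A$ and $\kappa$ all vanish on them. So, in contrast with dimension two, no linear combination of $H$, $A$ and $\kappa^2$ is definite. On these covectors the Hamiltonian equations reduce to $\dot p=cs\,p^2$, $\dot\tau=-2as\,p$, with $\theta$ and $\varphi$ constant. This gives a closed light-like geodesic which is incomplete. Thus the exceptional set in Theorem \ref{product} is not empty.
\end{Rem}

\subsection{Metrics on connected sums}

Instead of doubling $P$, one can collapse the $\tau$-circles over the boundary of $P$.

\medskip
{\bf Model Example 2.} Let $\varepsilon>0$, and consider
\[
M_2=\{(\theta,\varphi,z)\in T^2\times\C \mid |z|^2+\cos\theta\cos\varphi=a\}.
\]
Where $z\ne0$, we use the local coordinates $\theta,\varphi$ and $\tau=\varepsilon\arg z$. Put
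\begin{equation}\label{hat}
\widehat A=A+\frac{\varepsilon^2\kappa^2}{4}\cdot\frac{a\,ss'}{u},\qquad
\widehat B=B+\frac{\varepsilon^2\kappa^2}{4}\cdot\frac{2a(1-a^2)}{u},\qquad
2H=a^2\kappa^2-\widehat B-2\widehat A .
\end{equation}
We will prove that, for small $\varepsilon$, the function $H$ extends across $z=0$ to the Hamiltonian of a real-analytic metric of signature $(+,+,-)$ on $M_2$, and that $\kappa$ and $\widehat A$ extend to commuting integrals of it.

\begin{Th}\label{sums}
For every $k\ge1$, the connected sum of $k$ copies of $S^2\times S^1$ carries a real-analytic Lorentzian metric whose geodesic flow is polynomially integrable, with $F_2$ linear and $F_3$ quadratic in momenta.
\end{Th}

In particular, every finitely generated nonabelian free group is the fundamental group of a closed three-manifold with such a metric.

\subsection{Metrics on simply connected manifolds}

{\bf Model Example 3.} Let $U\subset\C^6$ be the set of points $(x_1,x_2,x_3,y_1,y_2,y_3)$ such that
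\begin{itemize}
\item[(a)] at most one of the $x_i$ is zero, and at most one of the $y_i$ is zero, and
\item[(b)] $(x_i,y_i)\ne(0,0)$ for every $i$.
\end{itemize}
We write real covectors on $U$ as $\Re\sum(p_i\,dx_i+q_i\,dy_i)$ with $p_i,q_i\in\C$, and put
\begin{equation}\label{H0}
H_0=\Re\Big[\Big(\sum_i x_iq_i\Big)\Big(\sum_j y_jp_j\Big)\Big]+\sum_i\big(|x_ip_i|^2-|y_iq_i|^2\big).
\end{equation}
Let $(r_1,r_2,r_3,r_4)\in\R^4$ act on $U\times(S^3)^4$ by $x_i\mapsto e^{r_i+r_4}x_i$, $y_i\mapsto e^{r_i}y_i$, and by the Hopf flow for time $r_j$ on the $j$-th unit sphere. Let $M_3$ be the quotient. For a covector on the $j$-th sphere, denote by $E_j$ the squared length of its component orthogonal to the Hopf fibre. The function $2H=H_0+E_1+\dots+E_4$ is invariant under $\R^4$, and therefore induces a function on $T^*M_3$ which is quadratic in momenta.

\begin{Th}\label{simply}
The manifold $M_3$ is closed, simply connected and rationally hyperbolic. The function $H$ is the Hamiltonian of a real-analytic metric of signature $(14,6)$ on $M_3$, and the geodesic flow of this metric is polynomially integrable by integrals of degree at most three.
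\end{Th}

Here the integrals come from the Gaudin model \cite{Gau}, with its parameters replaced by conserved momenta.

Our theorems are existence results, and we do not classify the manifolds carrying such metrics. We do not know whether (I) holds for geodesically complete metrics, or whether (II) holds in Lorentzian signature.

\section{Applications}

\subsection{Application I: obstruction (I) fails in every indefinite signature in dimension at least three}

\begin{Cor}
Let $n_+,n_-\ge1$ and $n=n_++n_-\ge3$. For every closed connected surface $\Sigma$, the manifold $\Sigma\times T^{n-2}$ carries a real-analytic metric of signature $(n_+,n_-)$ whose geodesic flow is polynomially integrable by integrals of degree at most two.
\end{Cor}

{\bf Proof.} After changing the sign of the metric, we may assume $n_+\ge2$. Take the product of the metric from Theorem \ref{product} with a flat torus of signature $(n_+-2,n_--1)$, and add the $n-3$ momenta of this torus to the integrals. The corollary is proved.

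\subsection{Application II: three-manifolds with a circle action}

\begin{Cor}
Let $M$ be a closed connected orientable three-manifold with an effective smooth circle action. Assume that $M$ is not modelled on $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}_2$. Then a finite cover of $M$ carries a real-analytic Lorentzian metric whose geodesic flow is polynomially integrable by integrals of degree at most two.
\end{Cor}

{\bf Proof.} If the action has fixed points, then $M$ is $S^3$ or a connected sum of lens spaces and copies of $S^2\times S^1$ \cite{Ray}. It is then finitely covered by $S^3$ or by a connected sum of copies of $S^2\times S^1$. If there are no fixed points, then $M$ is a Seifert manifold, and under our assumption it is finitely covered by $S^3$ or by some $\Sigma\times S^1$ \cite{Sco}.

By Theorems \ref{product} and \ref{sums}, only $S^3$ remains. There we change the sign of the round metric along the Hopf fibres. This metric has two independent commuting Killing vector fields, which together with $H$ give the required integrals. The corollary is proved.

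\medskip
In the Riemannian case, (I) leaves only the manifolds finitely covered by $S^3$, $S^2\times S^1$ or $T^3$. In the Lorentzian case, we do not know whether $\mathrm{Nil}$ and $\widetilde{\mathrm{SL}}_2$ have to be excluded.

\section{Local theory}

We use the bracket $\{f,h\}=\sum(f_{p_i}h_{x_i}-f_{x_i}h_{p_i})$. A function $K=\sum K^{ij}p_ip_j$ is identified with its symmetric matrix, and for a $1$-form $\omega$ we denote by $K(\omega)$ the vector field $\sum K^{ij}\omega_j\partial_i$. In this section nothing depends on $\tau$, so $\kappa$ commutes with all functions that appear.

\subsection{The commuting functions}

In the coordinates $(\theta,\varphi,\tau)$, the functions \eqref{AB} have the matrices
\begin{equation}\label{matrices}
A=\frac12\begin{pmatrix}0&u&cs'\\ u&0&-sc'\\ cs'&-sc'&-2ss'\end{pmatrix},\qquad
B=\begin{pmatrix}c^2-a^2&-ass'&s(ac'-c)\\ -ass'&c'^2-a^2&s'(c'-ac)\\ s(ac'-c)&s'(c'-ac)&s^2+s'^2+2acc'\end{pmatrix}.
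\end{equation}
Multiplying them by $du=(-sc',-cs',0)$, we obtain
\begin{equation}\label{fold}
A(du)=uZ_A,\qquad B(du)=uZ_B,
\end{equation}
where
\[
Z_A=-\tfrac12\,(cs'\,\partial_\theta+sc'\,\partial_\varphi),\qquad
Z_B=-s(c+ac')\,\partial_\theta-s'(c'+ac)\,\partial_\varphi+(s^2-s'^2)\,\partial_\tau .
\]
The derivatives of $u$ along these fields are $Z_A(u)=ss'cc'$ and $Z_B(u)=2cc'(1-acc')-(c^2+c'^2)u$. Hence
\begin{equation}\label{wall}
Z_A(u)=a\,ss',\qquad Z_B(u)=2a(1-a^2)\qquad\text{on } \{u=0\}.
\end{equation}

\begin{Lemma}\label{commute}
We have $\{A,B\}=0$ and $\{\widehat A,\widehat B\}=0$. The functions $\kappa,A,B$ are functionally independent, and so are $\kappa,\widehat A,\widehat B$.
\end{Lemma}

{\bf Proof.} The functions $L_i$ satisfy
\[
\{L_0,L_1\}=-L_2,\qquad \{L_0,L_2\}=L_1,\qquad \{L_1,L_2\}=L_0 .
\]
The functions $R_i$ satisfy the same relations, and $\{L_i,R_j\}=0$. Writing $\dot f=\{A,f\}$, we get
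\[
\dot L_0=R_1L_2,\qquad \dot L_1=aR_0L_2,\qquad \dot L_2=R_1L_0-aR_0L_1,
\]
and the same equations with $L$ and $R$ interchanged. Then $\frac12\dot B$ is the sum of
\[
L_1\dot L_1-a^2L_0\dot L_0-aL_2\dot R_2=aL_1R_0L_2-a^2L_0R_1L_2-aL_2(L_1R_0-aL_0R_1)=0
\]
and of the same expression with $L$ and $R$ interchanged. Thus $\{A,B\}=0$.

Put $V_A=a\,ss'/u$ and $V_B=2a(1-a^2)/u$. Since $\kappa$ commutes with everything, the equation $\{\widehat A,\widehat B\}=0$ follows once we know that $A(dV_B)=B(dV_A)$. By \eqref{fold}, the latter is equivalent to
\[
B\big(d(ss')\big)=ss'Z_B-2(1-a^2)Z_A .
\]
Here $d(ss')=(cs',sc',0)$, and both sides have the components
\[
(c^2-a^2)cs'-as^2s'c',\qquad (c'^2-a^2)sc'-as'^2sc,\qquad ss'(s^2-s'^2).
\]

Finally, at $\theta=\varphi=\pi/2$, modulo multiples of $\kappa^2$, both $A$ and $\widehat A$ equal $-apq$, and both $B$ and $\widehat B$ equal $-a^2(p^2+q^2)-2apq$. This gives the independence. Lemma \ref{commute} is proved.

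\subsection{The determinant of the pencil}

For $t\in\R$, put
\[
K_t=B+2tA+(t^2-1-a^2)\kappa^2,\qquad Q_t=(1-a^2)(u+2a)-t^2u+2at\,ss' .
\]

\begin{Lemma}\label{det}
For every function $b$ of $\theta$ and $\varphi$,
\begin{equation}\label{detformula}
\det(K_t+b\kappa^2)=\big(4a^2-(t^2-1-a^2)^2\big)\,u^2+b\,u\,Q_t .
\end{equation}
\end{Lemma}

{\bf Proof.} The coefficient of $b$ is the determinant of the upper left $2\times2$ block of $K_t$. By \eqref{matrices}, it equals
\[
(c^2-a^2)(c'^2-a^2)-(tu-ass')^2=(1-a^2)(c^2c'^2-a^2)-t^2u^2+2at\,u\,ss'=uQ_t .
\]

It remains to compute $\det K_t$. By continuity we may assume $t\ne0$. Choose $m\in\C$ with
\begin{equation}\label{m}
m+\frac{a^2}{m}=t^2-1-a^2,\qquad\text{that is,}\qquad t^2m=(m+1)(m+a^2).
\end{equation}
Then $m\notin\{0,-1,-a^2\}$. Consider the linear forms
\[
\ell_0=(m+a^2)L_0+atR_0,\qquad \ell_1=(m+1)L_1+tR_1,\qquad \ell_2=mL_2-aR_2 .
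\]
By \eqref{m},
\[
\frac{\ell_1^2}{m+1}+\frac{\ell_2^2}{m}-\frac{\ell_0^2}{m+a^2}
=B+2tA+m\,(L_1^2+L_2^2-L_0^2)+\frac{a^2}{m}\,(R_1^2+R_2^2-R_0^2).
\]
Both expressions in parentheses equal $\kappa^2$, so the right-hand side is $K_t$.

The determinant of the coefficients of $\ell_0,\ell_1,\ell_2$ with respect to $p,q,\kappa$ is
\[
(m+a^2)\big[mt\,cc'-a(m+1)ss'+at\big]-at\big[m(m+1)+a(m+1)cc'-mt\,ss'\big].
\]
The terms with $ss'$ cancel by \eqref{m}, and the remaining terms give $t(m^2-a^2)u$. Therefore
\[
\det K_t=-\frac{t^2(m^2-a^2)^2u^2}{m(m+1)(m+a^2)}=-\Big(m-\frac{a^2}{m}\Big)^2u^2=\big(4a^2-(t^2-1-a^2)^2\big)u^2 .
\]
Lemma \ref{det} is proved.

\subsection{Extension across the set $u=0$}

Near a point of the curve $\{u=0\}\subset T^2$, choose as $y$ one of the functions $\theta,\varphi$, so that $(u,y)$ are coordinates. Then $(x,y,\tau)$ are analytic coordinates on $M_1$, with $u=-x^2$, and $(z,y)$ are analytic coordinates on $M_2$, with $u=-|z|^2$.

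\begin{Lemma}\label{extend}
Let $K$ be a real-analytic function quadratic in momenta which does not depend on $\tau$. Assume that $K(du)=uZ$ for a real-analytic vector field $Z$. Then the following statements hold.
\begin{itemize}
\item[(a)] $K$ extends analytically to $T^*M_1$. If $(\det K)/u$ has no zeros on $P$, the extension is nondegenerate.
\item[(b)] Let $\rho$ be a real-analytic function on $T^2$ which equals $Z(u)$ on $\{u=0\}$. Then $\widehat K=K+\varepsilon^2\kappa^2\rho/(4u)$ extends analytically to $T^*M_2$. If $\det\widehat K$, computed in the coordinates $(\theta,\varphi,\tau)$, extends to a continuous function without zeros on $P$, the extension is nondegenerate.
\end{itemize}
\end{Lemma}

{\bf Proof.} In the coordinates $(u,y,\tau)$, the assumption reads
\[
K=uZ^up_u^2+2up_u(Z^yp_y+Z^\tau\kappa)+K',
\]
where $Z^u=Z(u)$ and $K'$ is a quadratic form in $p_y,\kappa$. All coefficients are analytic functions of $(u,y)$. Substituting $u=-x^2$ and $p_u=-p_x/(2x)$, we obtain
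\begin{equation}\label{lift}
K=-\tfrac14Z^up_x^2+xp_x(Z^yp_y+Z^\tau\kappa)+K',
\end{equation}
which is analytic at $x=0$. The Jacobian of $(x,y)\mapsto(\theta,\varphi)$ is $x$ times a function without zeros. Hence the determinant of \eqref{lift} is $(\det K)/u$ times a function without zeros. This proves (a).

For (b), we use \eqref{lift} with $x$ replaced by $r=|z|$. The function $\varepsilon\kappa$ is the angular momentum in the $z$-plane, and
\[
\widehat K=-\tfrac14Z^u\Big(p_r^2+\frac{\varepsilon^2\kappa^2}{r^2}\Big)+\frac{\rho-Z^u}{4u}\,\varepsilon^2\kappa^2+rp_r(Z^yp_y+Z^\tau\kappa)+K' .
\]
The functions $p_r^2+\varepsilon^2\kappa^2/r^2$, $rp_r$ and $\kappa$ are polynomials in the Cartesian coordinates and momenta of the $z$-plane. The quotient $(\rho-Z^u)/u$ is analytic by assumption. So $\widehat K$ is analytic at $z=0$.

Finally, $d\theta\wedge d\varphi\wedge d\tau$ is a nonvanishing multiple of $r\,dr\wedge dy\wedge d\arg z$, and therefore extends to a volume form on $M_2$. This gives the assertion about nondegeneracy. Lemma \ref{extend} is proved.

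\section{Global theory and the proof of Theorems \ref{product} and \ref{sums}}

We first verify Model Example 1 in \S\ref{s1}, and show in \S\ref{s2} that almost all of its geodesics are complete. In \S\ref{s3} we pass to arbitrary surfaces by taking a quotient and its covers. In \S\ref{s4} we treat Model Example 2 in the same way.

\subsection{Model Example 1 is a Lorentzian metric with integrable geodesic flow}\label{s1}

By \eqref{fold} and Lemma \ref{extend}(a), the functions $A$, $B$ and $H$ extend analytically to $T^*M_1$. So does $\kappa$, the momentum of the circle factor. By Lemma \ref{commute} and continuity, $H,\kappa,A$ commute and are independent.

Since $2H=K_0+(1-a^2)\kappa^2$, formula \eqref{detformula} gives
\[
\det(2H)=-(1-a^2)^2u^2+(1-a^2)^2u(u+2a)=2a(1-a^2)^2\,u .
\]
By Lemma \ref{extend}(a), $H$ is nondegenerate at every point of $M_1$. At $\theta=\varphi=\pi/2$ we have
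\[
2H=-a^2(p^2+q^2)-2apq+2(1-a^2)\kappa^2,
\]
which has signature $(+,+,-)$ because $0<a<1$. Since $M_1$ is connected, the signature is the same everywhere.

\subsection{Almost every geodesic of Model Example 1 is complete}\label{s2}

\begin{Lemma}\label{submersion}
The map $\Phi=(\kappa,A,B):T^*M_1\to\R^3$ is a submersion at every nonzero covector in $\Phi^{-1}(0)$.
\end{Lemma}

{\bf Proof.} It suffices to show that $dA$ and $dB$, restricted to $\{\kappa=0\}$, are independent at such a covector.

Suppose first that $u\neq0$. On $\{\kappa=0\}$ we have $A=upq$, so by symmetry we may assume $q=0$ and $p\ne0$. Then $B=0$ means $c^2=a^2$. At this covector $dA=up\,dq$ and $\partial_\theta B=-2csp^2\neq0$, as required.

Now suppose that $x=0$. By \eqref{matrices}, \eqref{wall} and \eqref{lift}, on $\{x=0,\ \kappa=0\}$ we have
\[
A=-\tfrac14a\,ss'\,p_x^2,\qquad B=-\tfrac12a(1-a^2)\,p_x^2+B^{yy}p_y^2 .
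\]
The $(\theta,\varphi)$-block of $B$ has determinant $uQ_0$, and $Q_0>0$ on $\{u=0\}$. As in the proof of Lemma \ref{extend}(a), this implies $B^{yy}\ne0$. So a nonzero common zero of $A$ and $B$ has $p_x\ne0$, $p_y\ne0$ and $ss'=0$.

The zeros of $ss'$ on the curve $cc'=a$ are simple. Indeed, where $s=0$ the curve is parametrised by $\theta$, and the derivative of $ss'$ along it is $cs'\neq0$; the case $s'=0$ is symmetric. Hence $\partial_yA\ne0$, $\partial_{p_y}A=0$ and $\partial_{p_y}B\ne0$. Lemma \ref{submersion} is proved.

\medskip
Fix an auxiliary Riemannian norm $|\xi|$ on covectors and numbers $C_0,T>0$. Put
\[
D=\{|\kappa|,|A|,|B|\le C_0\},\qquad D_R=D\cap\{R\le|\xi|\le2R\}.
\]
Dividing the momenta by $R$ maps $D_R$ onto the part of the compact shell $\{1\le|\xi|\le2\}$ where $|\kappa|\le C_0/R$ and $|A|,|B|\le C_0/R^2$. By Lemma \ref{submersion}, this part has Liouville volume $O(R^{-5})$ as $R\to\infty$. Since the fibres are three-dimensional, $\vol(D_R)=O(R^{-2})$.

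Let $X$ be the set of $\xi\in D$ with $|\xi|\le C_0$ whose forward trajectory ceases to exist before time $T$. Such a trajectory stays in $D$, and $|\xi|\to\infty$ along it. Since $H$ is quadratic, $\big|\frac{d}{dt}|\xi|\big|\le C|\xi|^2$ for some constant $C$. Thus, for $R>C_0$, the trajectory spends time at least $1/(4CR)$ in $D_R$. The flow is injective and preserves volume where it is defined, so by Fubini's theorem
\[
\frac{\vol(X)}{4CR}\le T\,\vol(D_R)=O(R^{-2}).
\]
Letting $R\to\infty$ gives $\vol(X)=0$. Since $C_0$ and $T$ are arbitrary and the flow is reversible, almost every geodesic is complete.

\subsection{Proof of Theorem \ref{product}}\label{s3}

If $\chi(\Sigma)\ge0$, then $\Sigma$ has a Riemannian metric of constant curvature with a nontrivial Killing vector field. Its product with $-d\tau^2$ has all the required properties.

Assume $\chi(\Sigma)<0$. Consider the commuting involutions of $\Sigma_0$
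\[
\alpha(\theta,\varphi,x)=(\theta+\pi,\varphi+\pi,x),\qquad \beta(\theta,\varphi,x)=(-\theta,-\varphi,-x),
\]
and let them act trivially on $\tau$. The involution $\alpha$ changes the signs of $L_1,L_2,R_1,R_2$ and preserves $L_0,R_0$. The involution $\beta$ changes the signs of $L_0,L_1,R_0,R_1$ and preserves $L_2,R_2$. So both preserve $\kappa$, $A$ and $B$.

Clearly $\alpha$ has no fixed points. A fixed point of $\beta$ would have $x=0$ and $cc'=\pm1$, and a fixed point of $\alpha\beta$ would have $x=0$ and $cc'=0$. Both are impossible, since $x=0$ means $cc'=a$. Thus the group generated by $\alpha$ and $\beta$ has order four and acts freely. The quotient $\Sigma_1$ is the closed surface of Euler characteristic $-1$, and the metric and its integrals descend to $\Sigma_1\times S^1$.

Every closed connected surface of negative Euler characteristic is a finite cover of $\Sigma_1$. Indeed, $H_1(\Sigma_1;\mathbb Z)=\mathbb Z^2\oplus\mathbb Z_2$, and the torsion element reverses orientation. Hence the cyclic $j$-fold cover defined by a surjection $H_1\to\mathbb Z\to\mathbb Z_j$ is nonorientable, with Euler characteristic $-j$. Its orientation cover has genus $j+1$.

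We pull the metric and the integrals back to $\Sigma\times S^1$. All the properties established in \S\ref{s1} and \S\ref{s2} are preserved under finite quotients and covers. Theorem \ref{product} is proved.

\subsection{Proof of Theorem \ref{sums}}\label{s4}

By \eqref{fold}, \eqref{wall} and Lemma \ref{extend}(b), the functions $\widehat A$ and $\widehat B$ extend analytically to $T^*M_2$, and so does $\kappa$. By Lemma \ref{commute}, the functions $H,\kappa,\widehat A$ commute and are independent.

From \eqref{hat} we have
\[
-2H=K_1+\varepsilon^2\,\frac{a(1-a^2+ss')}{2u}\,\kappa^2 .
\]
Then \eqref{detformula} gives
\begin{equation}\label{det2}
\det(-2H)=a^2(4-a^2)\,u^2+\frac{\varepsilon^2a}{2}\,(1-a^2+ss')\,Q_1 .
\end{equation}
On the curve $u=0$ we have $Q_1=2a(1-a^2+ss')$. On this curve also $a-ss'=\cos(\theta+\varphi)\le1$, so that $1-a^2+ss'\ge a-a^2>0$. Therefore the second term of \eqref{det2} is positive in a neighbourhood of $\partial P$ which does not depend on $\varepsilon$. Outside this neighbourhood, the first term is bounded below by a positive constant. So \eqref{det2} is positive on all of $P$ for small $\varepsilon$.

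By Lemma \ref{extend}(b), $H$ is nondegenerate on $M_2$. Its determinant is negative, and at $\theta=\varphi=\pi/2$ the coefficient of $p^2$ in $2H$ is $a^2>0$. Hence the signature is $(+,+,-)$.

The manifold $M_2$ is the boundary of $\{|z|^2\le-u\}$, which is $P\times D^2$ with its corners smoothed. The map $(\theta,\varphi,z)\mapsto(\theta+\pi,\varphi+\pi,z)$ acts freely and preserves $\kappa,\widehat A,\widehat B$. The quotient is $\partial(P_1\times D^2)$, where $P_1$ is a torus with one open disc removed.

For $k\ge2$, let $\widetilde P$ be a connected $(k-1)$-fold cover of $P_1$. Its fundamental group is free of rank $k$, so $\widetilde P\times D^2$ is an orientable four-dimensional handlebody with $k$ one-handles. Its boundary is the connected sum of $k$ copies of $S^2\times S^1$, and it covers $\partial(P_1\times D^2)$. We pull back the metric and the integrals. The case $k=1$ is contained in Theorem \ref{product}. Theorem \ref{sums} is proved.

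\section{Proof of Theorem \ref{simply}}

\subsection{The topology of $M_3$}

Let the torus $(\C^*)^4$ act on $U$ by $x_i\mapsto t_it_4x_i$, $y_i\mapsto t_iy_i$. Take vectors $v_1,v_2,v_3$ that generate $\mathbb Z^2$ and have sum zero. The six rays $\pm v_i$ define a complete smooth fan, whose two-dimensional cones are spanned by $v_i$ and $-v_j$ with $i\ne j$. The corresponding toric surface $Y$ is $\C P^2$ blown up at three points.

Assign the coordinate $x_i$ to $v_i$, and $y_i$ to $-v_i$. Conditions (a) and (b) of Model Example 3 then say that the vanishing coordinates correspond to a cone of the fan. By the quotient construction of toric varieties \cite{Cox}, $U\to Y$ is a principal $(\C^*)^4$-bundle.

Consequently, the subgroup $\R^4$ of positive real elements acts freely and properly on $U$. The quotient $\mathcal Z=U/\R^4$ is a principal $T^4$-bundle over $Y$. Since $U\to\mathcal Z$ is a trivial bundle, $M_3$ is diffeomorphic to the closed $20$-dimensional manifold $\mathcal Z\times(S^3)^4$.

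The set $U$ is the complement in $\C^6$ of finitely many linear subspaces of complex codimension two. Hence $U$, $\mathcal Z$ and $M_3$ are simply connected. A rationally elliptic closed simply connected four-manifold has $b_2\le2$ \cite[\S32]{FHT}, whereas $b_2(Y)=4$. Since $\pi_k(\mathcal Z)=\pi_k(Y)$ for $k\ge3$, the manifold $M_3$ is rationally hyperbolic.

\subsection{The Hamiltonian is nondegenerate}

\begin{Lemma}\label{split}
The form $H_0$ has signature $(6,6)$ at every point of $U$.
\end{Lemma}

{\bf Proof.} Let $(p,q)$ lie in the kernel of $H_0$. The first term of \eqref{H0} is bilinear in $p$ and $q$. So, pairing $(p,q)$ with $(p,-q)$, we get $\sum(|x_ip_i|^2+|y_iq_i|^2)=0$. Thus $x_ip_i=y_iq_i=0$ for all $i$.

Next we pair $(p,q)$ with all covectors of the form $(0,q')$. Since not all $x_i$ vanish, we get $\sum y_jp_j=0$. But $p_j$ can be nonzero only if $x_j=0$. By (a) there is at most one such index $j$, and by (b) we have $y_j\ne0$ for it. Hence $p=0$, and in the same way $q=0$.

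So $H_0$ is nondegenerate. It is nonnegative on $\{q=0\}$ and nonpositive on $\{p=0\}$, and both subspaces have real dimension six. Lemma \ref{split} is proved.

\medskip
Let $\mu_j$ be the momenta of the four generators of $\R^4$ on $U$, and let $k_j$ be the momentum of the Hopf flow on the $j$-th sphere. A covector on $M_3$ is represented by a covector on $U\times(S^3)^4$ which satisfies
\begin{equation}\label{constraint}
\mu_j+k_j=0,\qquad j=1,\dots,4 .
\end{equation}
Such a covector is freely determined by its component on $U$ and by its four components orthogonal to the Hopf fibres. In this decomposition, $2H$ is the direct sum of $H_0$ and a positive definite form in eight variables. So it has signature $(14,6)$.

\subsection{The integrals}

We first work with the holomorphic Poisson bracket on $T^*U$. Put
\[
e_i=x_iq_i,\qquad f_i=y_ip_i,\qquad h_i=x_ip_i-y_iq_i,\qquad N_i=x_ip_i+y_iq_i,\qquad J=h_1+h_2+h_3 .
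\]
The triples $(e_i,f_i,h_i)$ span three commuting copies of $\mathfrak{sl}_2$. The functions $N_i$ commute with all of them, and $e_if_i+h_i^2/4=N_i^2/4$.

The functions $\Omega_{ij}=e_if_j+f_ie_j+\frac12h_ih_j$, $i\ne j$, are invariant under the diagonal $\mathfrak{sl}_2$. Put $\Omega=\Omega_{12}+\Omega_{13}+\Omega_{23}$. Then
\[
(e_1+e_2+e_3)(f_1+f_2+f_3)=\Omega+\tfrac14\Big(\sum N_i^2-J^2\Big),
\]
and $\Omega$ commutes with each $\Omega_{ij}$. For constants $\lambda_1,\lambda_2,\lambda_3$, consider the Gaudin Hamiltonians
\begin{align*}
\mathcal H&=\Omega+\tfrac14\Big(\sum N_i^2-J^2\Big)+\sum\lambda_ih_i,\\
\mathcal F&=(\lambda_1-\lambda_3)\Omega_{12}+(\lambda_1-\lambda_2)\Omega_{13}+(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)h_1 .
\end{align*}
Both commute with the $N_i$ and with $J$. Since $\{\Omega_{1j},\sum\lambda_ih_i\}=(\lambda_1-\lambda_j)\{\Omega_{1j},h_1\}$, we also have
\[
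\{\mathcal F,\mathcal H\}=(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\big(\{\Omega_{12}+\Omega_{13},h_1\}+\{h_1,\Omega\}\big)=0 .
\]
It follows that the real and imaginary parts of
\begin{equation}\label{six}
N_1,\ N_2,\ N_3,\ J,\ \mathcal H,\ \mathcal F
\end{equation}
commute with respect to the real Poisson bracket.

Now substitute $\lambda_i=\overline{N_i}$. The real and imaginary parts of the $N_i$ commute with all these functions for all constant $\lambda_i$, so the commutativity is preserved. We obtain twelve commuting real functions, homogeneous in momenta and of degree at most three. One of them is $\Re\mathcal H=H_0$, because $\Re(h_i\overline{N_i})=|x_ip_i|^2-|y_iq_i|^2$. The momenta $\mu_j$ are linear combinations of $\Re N_i$ and $\Re J$.

To check the independence, take a point with $x_i=y_i=1$, $p_i=0$ and pairwise distinct $q_i=N_i$. Restrict the functions to the common level of $N_1,N_2,N_3$ through this point. There the $\lambda_i$ are distinct constants and the functions \eqref{six} are holomorphic. At the chosen point, $(e_i,f_i,h_i)=N_i\cdot(1,0,-1)$, $df_i=dp_i$ and $dh_i=2\,dp_i$. Hence $d\Omega_{ij}=0$, and
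\[
dJ=\sum dh_i,\qquad d\mathcal H=\sum\big(\lambda_i-\tfrac12J\big)\,dh_i,\qquad d\mathcal F=(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\,dh_1 .
\]
These differentials are linearly independent, so the twelve real functions are independent.

Finally, view the $j$-th sphere as $\mathrm{SU}(2)$, with the Hopf flow generated by a left-invariant vector field. Let $l_j$ be the momentum of a nonzero right-invariant vector field. The functions $k_j,E_j,l_j$ commute, and they are independent at a generic point of each level of $k_j$.

We now have $24$ commuting functions on $T^*\big(U\times(S^3)^4\big)$, and they are independent at some point of the set \eqref{constraint}. On this set, the $k_j$ are determined by the $\mu_j$. The remaining $20$ functions therefore descend to commuting, independent functions on $T^*M_3$, and $H$ is a nontrivial linear combination of them. Theorem \ref{simply} is proved.

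\begin{thebibliography}{99}

\bibitem{BEHLV} A. Beauville, A. Etesse, A. H\"oring, J. Liu, C. Voisin, \emph{Symmetric tensors on the intersection of two quadrics and Lagrangian fibration}, Moduli 1 (2024).

\bibitem{BT} A. V. Bolsinov, I. A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}, Invent. Math. 140 (2000), 639--650.

\bibitem{But} L. Butler, \emph{A new class of homogeneous manifolds with Liouville-integrable geodesic flows}, C. R. Math. Acad. Sci. Soc. R. Can. 21 (1999), 127--131.

\bibitem{CJ} X. Chen, X. Jiang, \emph{A proof of the analytic entropy conjecture}, arXiv:2610.14065.

\bibitem{Cox} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.

\bibitem{Gau} M. Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique 37 (1976), 1087--1098.

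\bibitem{KL} H. Kim, Y. Lee, \emph{Lagrangian fibration structure on the cotangent bundle of a del Pezzo surface of degree 4}, preprint, 2022.

\bibitem{Kol} V. N. Kolokoltsov, \emph{Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities}, Math. USSR-Izv. 21 (1983), 291--306.

\bibitem{Koz} V. V. Kozlov, \emph{Topological obstructions to the integrability of natural mechanical systems}, Soviet Math. Dokl. 20 (1979), 1413--1415.

\bibitem{LLZ} F. Liu, X. Liu, X. Zhang, \emph{Analytic Liouville integrable geodesic flow has zero entropy}, arXiv:2610.16640.

\bibitem{Man} S. V. Manakov, \emph{Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body}, Funct. Anal. Appl. 10 (1976), 328--329.

\bibitem{Mat} V. S. Matveev, \emph{Pseudo-Riemannian metrics on closed surfaces whose geodesic flows admit nontrivial integrals quadratic in momenta, and proof of the projective Obata conjecture for two-dimensional pseudo-Riemannian metrics}, J. Math. Soc. Japan 64 (2012), 107--152; arXiv:1002.3934.

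\bibitem{Pat1} G. P. Paternain, \emph{On the topology of manifolds with completely integrable geodesic flows}, Ergodic Theory Dynam. Systems 12 (1992), 109--121.

\bibitem{Pat2} G. P. Paternain, \emph{Geodesic Flows}, Birkh\"auser, 1999.

\bibitem{Ray} F. Raymond, \emph{Classification of the actions of the circle on $3$-manifolds}, Trans. Amer. Math. Soc. 131 (1968), 51--78.

\bibitem{Sch} F. Schottky, \emph{\"Uber das analytische Problem der Rotation eines starren K\"orpers im Raume von vier Dimensionen}, Sitzungsber. K\"onigl. Preuss. Akad. Wiss. Berlin (1891), 227--232.

\bibitem{Sco} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Tai} I. A. Taimanov, \emph{Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds}, Math. USSR-Izv. 30 (1988), 403--409.

\end{thebibliography}
\end{document}
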